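\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eqm}{\equiv_{\mathrm m}}
\newcommand{\lem}{\le_{\mathrm m}}
\newcommand{\lfo}{\le_{\mathrm{fo}}}
\newcommand{\lT}{\le_{\mathrm T}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\eqtt}{\equiv_{\mathrm{tt}}}
\newcommand{\lwtt}{\le_{\mathrm{wtt}}}
\newcommand{\eqwtt}{\equiv_{\mathrm{wtt}}}
\newcommand{\om}{\omega}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\res}{\mathord{\upharpoonright}}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.5em}

\title[Many-one degrees with no minimal finite-one degree]{Every nonzero weak truth-table degree contains a many-one degree with no minimal finite-one degree}
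\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Richter, Stephan, and Zhang, Cintioli constructed a nonrecursive c.e.\ many-one degree with no least finite-one degree. We prove that many-one degrees with no minimal finite-one degree occur in every nonzero weak truth-table degree, and hence in every nonzero Turing degree. Every nonzero c.e.\ weak truth-table degree even contains a c.e.\ set $A$ such that only recursive sets are finite-one reducible to all $B\eqm A$. Weak truth-table reducibility cannot be replaced by truth-table reducibility: in some nonzero c.e.\ truth-table degree, every many-one degree has a least finite-one degree. Finally, the index set of the c.e.\ sets whose many-one degree has a least finite-one degree is $\Sigma^0_6$-complete.
\end{abstract}

\maketitle

\section{Introduction}

A many-one reduction is \emph{finite-one} if all its fibres are finite. Each many-one degree splits into finite-one degrees, and the cylinders form the greatest of these. Richter, Stephan, and Zhang \cite{RSZ} asked whether a nonrecursive many-one degree must also have a least one.

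The answer is positive for the degrees of simple sets \cite{Maslova} and of $D$-maximal sets \cite{CinDmax}. It is also positive for the degrees of bi-immune sets \cite{RSZ}, and so for typical sets in the sense of measure and of category \cite{CinRigid}. In general it is negative. Cintioli \cite{Cin} built a nonrecursive c.e.\ set $A$ such that each $X\eqm A$ fails to be finite-one reducible to some $B\eqm A$. He later proved that the number of finite-one degrees in a nonrecursive many-one degree is either one or infinite \cite{CinDich}.

We strengthen the theorem of \cite{Cin} in two directions. The weak truth-table degree of $A$ can be prescribed arbitrarily, and in the c.e.\ case the hypothesis $X\eqm A$ can be weakened to the nonrecursiveness of $X$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $D$ be any nonrecursive set.
\begin{enumerate}
\item There is a set $A\eqwtt D$ whose many-one degree contains no minimal, and hence no least, finite-one degree. If $D\not\lT\emptyset'$, one can take $A\eqtt D$.
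\item If $D$ is c.e., there is a c.e.\ set $A\eqwtt D$ such that
\begin{equation}\tag{$*$}\label{eq:star}
\text{for every nonrecursive $X$ there is a c.e.\ set $B\eqm A$ with $X\not\lfo B$.}
\end{equation}
Consequently, no nonrecursive many-one degree at or below that of $A$ contains a minimal finite-one degree.
\end{enumerate}
\end{theorem}

The word ``nonrecursive'' cannot be dropped from \eqref{eq:star}, since $\om$ is one-one reducible to every infinite c.e.\ set. Part (a) covers all but countably many truth-table degrees, and one might expect it to extend to all the nonzero ones. It does not.

\begin{theorem}\label{thm:tt}
There is a nonrecursive c.e.\ set $D$ such that the many-one degree of every nonrecursive $A\ltt D$ contains a least finite-one degree.
\end{theorem}

The paper \cite{Cin} closes by asking which structural properties guarantee a least finite-one degree. Our last result shows that, for c.e.\ sets, no exact criterion is arithmetically simpler than the definition.

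\begin{theorem}\label{thm:index}
The set of all $e$ such that the many-one degree of $W_e$ contains a least finite-one degree is $\Sigma^0_6$-complete.
\end{theorem}

Several ingredients are borrowed. Tying infinitely many numbers to one anchor is the central device of \cite{Cin}. Using a $\Pi^0_2$ set, built relative to $\emptyset'$, to prescribe which fibres become infinite appears in \cite{CinDich}. We combine these with permitting \cite{Soare} and with Post's method of coding into a sparse simple set \cite{Post}. In our construction the tied numbers are drawn from an arbitrary c.e.\ set, and the anchors are placed so far apart that no reduction can connect more than finitely many of their locations. Outside the c.e.\ degrees we work with $\Pi^0_1$ classes. The minimal classes of Cenzer, Downey, Jockusch, and Shore \cite{CDJS} are the main obstacle there, and they are also the source of Theorem~\ref{thm:tt}.

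Section~\ref{sec:prelim} contains three general lemmas. Sections~\ref{sec:blocks}--\ref{sec:verif} prove Theorems~\ref{thm:main}(b) and~\ref{thm:index} by a single construction. Section~\ref{sec:all} proves Theorem~\ref{thm:main}(a), and Section~\ref{sec:tt} proves Theorem~\ref{thm:tt}.

\section{Preliminaries and Notation}\label{sec:prelim}

Unexplained notation follows \cite{Rogers,Soare}. Sets are identified with their characteristic functions, and $W_{e,s}$ is the finite part of $W_e$ enumerated by stage $s$. We use Cantor's pairing function, so $n\le\langle n,j\rangle$.

Binary strings are coded bijectively by numbers in order of length, so strings of length at most $t$ have codes below $2^{t+1}$. Thus each $W_e$ is also a set of strings. We write $\sigma\prec Y$ if $\sigma$ is a prefix of $Y\in2^\om$, and $[\sigma]=\{Y:\sigma\prec Y\}$. Recall that isolated points of $\Pi^0_1$ classes are recursive, and that disjointness of a clopen set from a $\Pi^0_1$ class is a c.e.\ condition.

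\subsection{Reducibilities and Restrictions}

We write $X\lfo Y$ if some many-one reduction of $X$ to $Y$ has only finite fibres. For an infinite c.e.\ set $W$, let $A|_W=w^{-1}(A)$, where $w\colon\om\to W$ is a computable bijection. We suppress $w$ and regard $W$ as the universe of $A|_W$. A reduction to $A|_W$ is then a reduction to $A$ with values in $W$.

A \emph{self-reduction} of $A$ is a many-one reduction of $A$ to itself. An equivalence relation is \emph{compatible} with $A$ if it is c.e.\ and $A$ is constant on each of its classes.

\begin{lemma}\label{lem:range}
Let $X$ and $A$ be nonrecursive.
\begin{enumerate}
\item If $p\colon X\lem A$, then $Y=A|_{\rng p}$ satisfies $Y\eqm X$, $Y\le_1X$ and $Y\le_1A$.
\item If $X\eqm A$, then $A|_{\rng f}\le_1X$ for some self-reduction $f$ of $A$.
\item A finite-one degree that is minimal inside the many-one degree of $A$ is least there.
\end{enumerate}
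\end{lemma}

\begin{proof}
(a) The range of $p$ is infinite because $X$ is nonrecursive. The three reductions needed are $p$, the map sending $y\in\rng p$ to its least preimage, and the inclusion of $\rng p$ in $\om$.

(b) Take $u\colon A\lem X$ and $p\colon X\lem A$, and put $f=p\circ u$. Then $\rng f\subseteq\rng p$, and (a) applies.

(c) By (a), any two members of the many-one degree have a common $\le_1$-lower bound in it.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $U,V$ be infinite c.e.\ sets and let $E$ be compatible with $A$. Suppose that every $E$-class meets $V$, and that every $E$-class having infinite intersection with $U$ has infinite intersection with $V$. Then $A|_U\lfo A|_V$.
\end{lemma}

\begin{proof}
The sets $V^y=[y]_E\cap V$ are nonempty and uniformly c.e. Let $V^y_s$ be their finite approximations, and let $v(x)$ be the first element enumerated in $V^x$. Then
\[
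h(x)=\max\bigl(\{v(x)\}\cup V^{v(x)}_x\bigr)\qquad(x\in U)
\]
reduces $A|_U$ to $A|_V$. Suppose that $h(x)=z$ for infinitely many $x\in U$. These $x$ have $v(x)\le z$, so infinitely many of them share one value $v(x)=y$. Then $[y]_E\cap U$ is infinite and $V^y\subseteq[0,z]$, contrary to the hypothesis.
\end{proof}

\subsection{Sparse Markers}

\begin{lemma}\label{lem:markers}
Every infinite set $I\lT\emptyset'$ contains numbers $m_0<m_1<\cdots$ such that:
\begin{enumerate}
\item the relation $t=m_k$ is $\Pi^0_2$;
\item for every partial $\emptyset'$-computable $\psi$ there is $k_0$ such that $\psi(x)<m_{k+1}$ whenever $k\ge k_0$, $x<2^{m_k+1}$ and $\psi(x)$ is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
List the partial $\emptyset'$-computable functions as $(\psi_e)$, with the convention that a computation halting within $t$ steps has output below $t$. Call $\psi_e(x)$ a \emph{$u$-computation} if $e,x<2^{u+1}$. Let $\nu(u)$ be the least $t\in I$ such that $t>u$ and every convergent $u$-computation halts within $t$ steps. Put $m_0=\min I$ and $m_{k+1}=\nu(m_k)$. Then (b) holds.

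The relation $t=\nu(u)$ is the conjunction of two conditions. The first is that no $u$-computation halts after more than $t$ steps; this is $\Pi^0_1$ in $\emptyset'$. The second is that $t\in I$, $t>u$, and for each $t'\in I$ with $u<t'<t$ some $u$-computation halts within $t$ but not within $t'$ steps; this is decidable in $\emptyset'$. So the graph of $\nu$ is $\Pi^0_2$. Quantifying over the finitely many sequences $m_0=t_0<\dots<t_k=t$ gives (a).
\end{proof}

\section{Blocks, Colours and Tasks}\label{sec:blocks}

Fix a nonrecursive c.e.\ set $D$ with a computable one-one enumeration $d_0,d_1,\dots$. Take markers $m_k$ from Lemma~\ref{lem:markers} with $I=\om\setminus D$, and put
\[
J_t=[2^t,2^{t+1}).
\]
The interval $J_t$ will code whether $t\in D$. The construction has one more parameter, a $\Pi^0_2$ set $\Gamma\subseteq\om^2$ containing all pairs $(n,0)$. For Theorem~\ref{thm:main}(b) we shall take $\Gamma=\om^2$.

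\begin{definition}
A number $b$ has \emph{colour} $n$ if $b\in J_{m_{\langle n,j\rangle}}$ for some $j$ with $(n,j)\in\Gamma$. The colour $n$ is \emph{rich} if $(n,j)\in\Gamma$ for infinitely many $j$.
\end{definition}

A number has at most one colour. In the definition $n\le\langle n,j\rangle\le b$, so the quantifier on $j$ is bounded and ``$b$ has colour $n$'' is $\Pi^0_2$. Hence, uniformly in an index of $\Gamma$, there is an infinite computable list of \emph{tasks}
\[
(b_i,n_i,e_i),\qquad e_i\le n_i\le b_i\qquad(i\in\om),
\]
in which a triple $(b,n,e)$ with $e\le n\le b$ occurs infinitely often if and only if $b$ has colour $n$.

We maintain a partition of $\om$ into finite \emph{blocks}. Initially these are the singletons, and they change only by merging. The least element of a block is its \emph{root}. We write $r_s(x)$ for the root of the block of $x$ at the start of stage $s$, and $A_s$ for the part of $A$ enumerated by then. The set $A_s$ will always be a union of blocks. A root is \emph{free} if it has not yet entered $A$.

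The task $(b,n,e)$ tries to add a new element of $W_e$ to the block with root $b$. In this way a block of colour $n$ collects infinitely many elements of every relevant $W_e$ with $e\le n$. Finitely much advice will nevertheless suffice to map each such block into a finite subset of itself by a single self-reduction.

\section{The Priority Construction}\label{sec:constr}

The requirements, in order of priority, are $\mathcal S_0,\mathcal T_0,\mathcal S_1,\mathcal T_1,\dots$. Each acts at most once. The notions below are evaluated at the start of stage $s$.

\subsection{Module for \texorpdfstring{$\mathcal S_i$}{Si}}
This requirement tries to make $A$ meet $W_i$. It is \emph{open} if it has not acted. A \emph{candidate} for it is a free root $c\ge4i+4$ whose block meets $W_{i,s}$. It \emph{acts on} $c$ by enumerating the block of $c$ into $A$.

\subsection{Module for \texorpdfstring{$\mathcal T_i$}{Ti}}
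This requirement carries out the $i$th task. It is \emph{finished} if it has acted or if $b_i$ is no longer a free root. It is \emph{open} if it is not finished, but every $\mathcal T_{i'}$ with $i'<i$ and $e_{i'}=e_i$ is finished. A \emph{candidate} for it is a free root $c\ge\max(4i+4,b_i+1)$ whose block meets $W_{e_i,s}$. It \emph{acts on} $c$ by merging the block of $c$ into the block of $b_i$. The merged block has root $b_i$.

\subsection{Stage \texorpdfstring{$s$}{s}}
Perform the following steps in this order.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Among the open requirements with index $i\le s$ that have a candidate $c\ge d_s$, let the one of highest priority act on its least such candidate. If there is none, do nothing.
\item Enumerate into $A$ every block whose root now lies in $J_{d_s}$.
\end{enumerate}

\section{Verification}\label{sec:verif}

Write $x\mathrel\eta y$ if $x$ and $y$ eventually lie in one block. Only blocks with free roots are merged, so $\eta$ is compatible with $A$. Let $R$ be the set of numbers that are free roots at every stage. Since $r_s(x)$ is nonincreasing in $s$, the complement of $A$ is the disjoint union of the classes $[b]_\eta$ with $b\in R$.

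\begin{lemma}\label{lem:degree}
We have $A\eqwtt D$, and $R\cap J_t\ne\emptyset$ for every $t\notin D$.
\end{lemma}

\begin{proof}
A number entering $A$ at stage $s$ is at least $d_s$. Hence $A\lwtt D$.

Fewer than $2^{t-1}$ indices $i$ satisfy $4i+4<2^{t+1}$. So fewer than $2^t$ elements of $J_t$ are ever acted on, and some $b\in J_t$ never is. This $b$ is always a root, and it enters $A$ at stage $s$ if and only if $d_s=t$. In particular $b\in R$ if $t\notin D$. To compute $D(t)$ from $A\cap J_t$, find $s$ with $A_s\cap J_t=A\cap J_t$. Then $t\in D$ if and only if $t\in\{d_0,\dots,d_{s-1}\}$.
\end{proof}

\begin{lemma}\label{lem:permit}
If a requirement is open at all sufficiently large stages, then only finitely many numbers are ever candidates for it.
\end{lemma}

\begin{proof}
Such a requirement never acts. Choose $s_0$ larger than its index, so that from stage $s_0$ on it is open and no requirement of higher priority acts. It has only finitely many candidates before stage $s_0$.

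Let $c$ be a candidate at a stage $s\ge s_0$. During a stage $t$ with $d_t>c$, the number $c$ remains a free root and its block can only grow, so it remains a candidate. Hence the requirement would act at the first $t\ge s$ with $d_t\le c$. There is therefore no such $t$, and
\[
D\cap[0,c]=\{d_0,\dots,d_{s-1}\}\cap[0,c].
\]
If there were arbitrarily large candidates, searching for them would decide $D$.
\end{proof}

Call $e$ \emph{complete} if every $\mathcal T_i$ with $e_i=e$ is eventually finished. If $e$ is not complete, only finitely many of these requirements act, because those after the first permanently unfinished one are never open.

\begin{lemma}\label{lem:fill}
Suppose that $W_e$ is infinite and $A|_{W_e}$ is nonrecursive. Then $[b]_\eta\cap W_e$ is infinite for every $b\in R$ of colour at least $e$.
\end{lemma}

\begin{proof}
First we show that $e$ is complete. Otherwise the first $\mathcal T_i$ with $e_i=e$ that is never finished is open from some stage on. Every sufficiently large $c\in R$ with $[c]_\eta\cap W_e\ne\emptyset$ is eventually a candidate for it. By Lemma~\ref{lem:permit}, $W_e$ meets only finitely many $\eta$-classes outside $A$. Then $W_e\setminus A$ is c.e., so $A|_{W_e}$ is recursive, a contradiction.

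Now let $b\in R$ have colour $n\ge e$. The task $(b,n,e)$ is listed infinitely often, and each corresponding requirement is eventually finished. Since $b\in R$, each of them acts, and so adds a new element of $W_e$ to the block of $b$.
\end{proof}

\begin{lemma}\label{lem:collapse}
For every $N$ there is an infinite c.e.\ set $V_N$ such that $A|_{V_N}\eqm A$, and $[b]_\eta\cap V_N$ is finite whenever $b\in R$ is uncoloured or has colour at most $N$.
\end{lemma}

\begin{proof}
Let $F$ be the finite set of complete $e\le N$. Given $x$, find the first stage $s$ at which every $\mathcal T_i$ with $i\le x$ and $e_i\in F$ is finished, and put $g(x)=r_s(x)$. Then $g$ is total computable and $g(x)\mathrel\eta x$, so $g$ is a self-reduction of $A$. Put $V_N=\rng g$. By Lemma~\ref{lem:range}, $A|_{V_N}\eqm A$. Also $[b]_\eta\cap V_N=g([b]_\eta)$.

For $b\in R$, the class $[b]_\eta$ consists of $b$ and the finite blocks added by the requirements $\mathcal T_i$ with $b_i=b$. Only finitely many distinct tasks have first coordinate $b$. If $b$ is uncoloured, each is listed finitely often, so $[b]_\eta$ is finite.

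Suppose that $b$ has colour $n\le N$. All but finitely many of the $\mathcal T_i$ with $b_i=b$ that act have $n_i=n$ and a complete $e_i$, hence $e_i\in F$. Let $x$ be added by such a $\mathcal T_i$. Then $x\ge4i+4$, so $\mathcal T_i$ is finished at the stage used to define $g(x)$. As $b\in R$, this means that it has acted, and $g(x)=b$. Thus $g([b]_\eta)$ is finite.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $E\supseteq\eta$ be compatible with $A$.
\begin{enumerate}
\item Every $E$-class outside $A$ is a finite union of $\eta$-classes.
\item For all sufficiently large $k$ and all $b\in R\cap J_{m_k}$, every coloured element of $R\cap[b]_E$ lies in $J_{m_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $b$ compute an index $i$ with $W_i=[b]_E$. Let $\psi(b)$ be the least $z\ge4i+4$ such that $\mathcal S_i$ never has a candidate $c\ge z$. The function $\psi$ is partial $\emptyset'$-computable. If $b\notin A$, then $W_i\cap A=\emptyset$, so $\mathcal S_i$ never acts and $\psi(b)$ is defined by Lemma~\ref{lem:permit}. Every $c\in R\cap W_i$ with $c\ge4i+4$ is eventually a candidate for $\mathcal S_i$. Hence
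\[
R\cap[b]_E\subseteq[0,\psi(b))\qquad(b\notin A),
\]
which proves (a).

Take $k_0$ for $\psi$ from Lemma~\ref{lem:markers}. If $k_0\le k<k'$, $b\in R\cap J_{m_k}$ and $b'\in R\cap J_{m_{k'}}$, then $\psi(b)<m_{k+1}<b'$, so $b$ and $b'$ are not $E$-equivalent. By (a), only finitely many elements of $R$ are $E$-equivalent to an element of $R\cap\bigcup_{k<k_0}J_{m_k}$. These two facts give (b).
\end{proof}

The number of rich colours now decides between two opposite outcomes.

\begin{lemma}\label{lem:rich}
If infinitely many colours are rich, then $A$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Let $X$ be nonrecursive. If $X\not\lem A$, take $B=A$. Otherwise let $W_e$ be the range of a reduction of $X$ to $A$. By Lemma~\ref{lem:range}, $A|_{W_e}$ is nonrecursive and $A|_{W_e}\le_1X$. Choose a rich $N\ge e$ and put $B=A|_{V_N}$. This set is c.e., and $B\eqm A$.

Suppose that $X\lfo B$. Then there is a finite-one reduction $h\colon W_e\to V_N$ of $A|_{W_e}$ to $B$. The equivalence relation $E$ generated by $\eta$ and the pairs $(x,h(x))$ is compatible with $A$. As $N$ is rich, there is $k=\langle N,j\rangle$ with $(N,j)\in\Gamma$ that is large enough for Lemma~\ref{lem:separate}(b). Since $m_k\notin D$, there is $b\in R\cap J_{m_k}$.

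The class $[b]_E$ is a finite union of classes $[b']_\eta$, where each $b'\in R$ is uncoloured or has colour $N$. So $[b]_E\cap V_N$ is finite by Lemma~\ref{lem:collapse}. But $h$ maps $[b]_\eta\cap W_e$ into this set, and $[b]_\eta\cap W_e$ is infinite by Lemma~\ref{lem:fill}. Hence $h$ is not finite-one, a contradiction.
\end{proof}

\begin{lemma}\label{lem:poor}
If no colour above $N$ is rich, then $A|_{V_N}\lfo B$ for every $B\eqm A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:range}, there is a self-reduction $f$ of $A$ with $A|_{\rng f}\le_1B$. Choose an index $e>N$ with $W_e=\rng f$. Let $F$ be the set of $b\in R$ whose colour lies in $(N,e]$. It is finite, since none of these colours is rich. It contains an element of colour $e$, by Lemma~\ref{lem:degree} and because $(e,0)\in\Gamma$.

Let $E$ be generated by $\eta$, the pairs $(x,f(x))$, and the sets $A\times A$ and $F\times F$. It is compatible with $A$, and each of its classes meets $W_e$. The class $A$ has infinite intersection with $W_e$, since $A=f^{-1}(A\cap W_e)$ is nonrecursive.

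Consider any other $E$-class that has infinite intersection with $V_N$. By Lemmas~\ref{lem:separate}(a) and~\ref{lem:collapse}, it contains an element of $R$ of colour above $N$. By the choice of $F$, it then contains an element of $R$ of colour at least $e$. By Lemma~\ref{lem:fill}, it has infinite intersection with $W_e$. Lemma~\ref{lem:spread} now gives $A|_{V_N}\lfo A|_{W_e}\le_1B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\Gamma=\om^2$. By Lemmas~\ref{lem:degree} and~\ref{lem:rich}, $A\eqwtt D$ and \eqref{eq:star} holds. Let $X\lem A$ be nonrecursive, and choose $B\eqm A$ with $X\not\lfo B$. Lemma~\ref{lem:range}(a) gives $Y\eqm X$ with $Y\le_1X$ and $Y\le_1B$. Then $X\not\lfo Y$, so the finite-one degree of $X$ is not minimal inside its many-one degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The relation $W_i\eqm W_j$ is $\Sigma^0_3$. The relation $W_i\lfo W_j$ is $\Sigma^0_4$, because having finite fibres is $\Pi^0_3$. So the property in question,
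\[
\exists i\,\bigl[W_i\eqm W_e\ \wedge\ \forall j\,(W_j\eqm W_e\to W_i\lfo W_j)\bigr],
\]
is $\Sigma^0_6$.

For hardness we use the normal form of Kreisel, Shoenfield, and Wang \cite{KSW} (see also \cite[Chapter~14]{Rogers}): every $\Pi^0_{2l}$ relation is obtained from a recursive relation by $l$ quantifiers ``there exist infinitely many''. Given a $\Sigma^0_6$ set $S$, there are thus uniformly $\Pi^0_2$ sets $\Gamma_p$ with
\[
p\notin S\iff\exists^\infty n\ \exists^\infty j\ \ (n,j)\in\Gamma_p.
\]
Adding all pairs $(n,0)$ to $\Gamma_p$ preserves this equivalence. Fix a nonrecursive c.e.\ set $D$. The construction with parameter $\Gamma_p$ yields, uniformly in $p$, a c.e.\ set $A_p\eqwtt D$. By Lemmas~\ref{lem:rich} and~\ref{lem:poor}, its many-one degree has a least finite-one degree exactly when $p\in S$.
\end{proof}

\section{Arbitrary Weak Truth-Table Degrees}\label{sec:all}

Throughout this section $D$ is an arbitrary nonrecursive set.

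\begin{definition}
A $\Pi^0_1$ class $P$ is \emph{minimal at $D$} if $D\in P$ and $P\setminus Q$ is finite for every $\Pi^0_1$ class $Q$ containing $D$.
\end{definition}

These are the minimal classes of \cite{CDJS} that contain $D$. If $P$ is minimal at $D$, then $P\setminus[\sigma]$ is finite for every $\sigma\prec D$, so $P$ is countable. Moreover,
\begin{equation}\label{eq:local}
\text{for every $\Pi^0_1$ class $Q\ni D$ there is $\sigma\prec D$ with $P\cap[\sigma]\subseteq Q$.}
\end{equation}

The next observation is classical; arguments of this kind go back to Trakhtenbrot.

\begin{lemma}\label{lem:trace}
Let $\mathcal G$ be a c.e.\ family of canonically given sets, each consisting of at most three strings and containing a prefix of $D$. Then the lengths of the shortest strings in the members of $\mathcal G$ are bounded.
\end{lemma}

\begin{proof}
Otherwise, by searching and truncating, we can compute for each $n$ a set $G_n$ of at most three strings of length $n$ that contains $D\res n$. Then $D$ lies in the finite $\Pi^0_1$ class $\{Y:\forall n\ Y\res n\in G_n\}$, and so is recursive.
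\end{proof}

\subsection{Rows and Links}

A \emph{colouring} is a $\Pi^0_2$ relation ``the string $\tau$ has colour $c$'' in which each $\tau$ has at most one colour, and that colour is at most $|\tau|$. Fix a colouring, and a computable function $a(\tau,c,s)$ that is unbounded in $s$ exactly when $\tau$ has colour $c$.

Let $C_\tau$ be the set of strings $\rho$ longer than $\tau$ for which there is a \emph{witness} $(c,s)$ with
\[
c\le|\tau|,\qquad\rho\in W_{c,s},\qquad|\rho|<a(\tau,c,s).
\]
The sets $C_\tau$ are uniformly c.e. If $\tau$ is uncoloured, then $C_\tau$ is finite. If $\tau$ has colour $c$, then $C_\tau$ differs finitely from $W_c$, and only finitely many of its elements have a witness $(c',s)$ with $c'\ne c$.

The \emph{row} of $\tau$ is
\[
U_\tau=\{(\tau,\bullet)\}\cup\{(\tau,\rho):\rho\in C_\tau\},
\]
where $\bullet$ is a symbol that is not a string. Put $U=\bigcup_\tau U_\tau$. For $Y\in2^\om$, let $H^Y$ be the set of pairs in $U$ exactly one of whose entries is a prefix of $Y$. Identify the infinite c.e.\ set $U$ with $\om$ by a computable bijection, and put
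\[
A=H^D.
\]
Clearly $A\ltt D$, and the pairs $(\tau,\bullet)$ show that $D\ltt A$.

For a self-reduction $f\colon U\to U$ of $A$, the class
\[
P_f=\{Y:\forall x\in U\ \ H^Y(x)=H^Y(f(x))\}
\]
is $\Pi^0_1$ and contains $D$. Distinct strings $\tau,\tau'$ are \emph{$f$-linked} if $f(\tau,\rho)=(\tau',\rho')$ or $f(\tau',\rho')=(\tau,\rho)$ for some strings $\rho,\rho'$, each longer than both $\tau$ and $\tau'$. This relation is symmetric and c.e. If $\tau\prec D$ in such a link, then one of $\tau',\rho,\rho'$ is a prefix of $D$, and $\tau'$ is the shortest of the three. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:links}
\text{each prefix of $D$ is $f$-linked to only finitely many strings.}
\end{equation}
Finally, call a colour $c$ \emph{safe} if $W_c$ contains no prefix of $D$.

\begin{lemma}\label{lem:criterion}
Suppose that every self-reduction $f$ of $A$ satisfies the following conditions.
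\begin{enumerate}[label=\textup{(\Roman*)}]
\item No two sufficiently long coloured prefixes of $D$ are $f$-linked.
\item For some safe $c$, there are infinitely many $\tau\prec D$ of colour $c$ with $f(U_\tau)$ infinite.
\end{enumerate}
Then the many-one degree of $A$ contains no minimal finite-one degree.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:range}, there is a self-reduction $f$ such that $A|_{\rng f}$ has least finite-one degree in the many-one degree of $A$. Take $c$ from (II).

Define $g$ as follows. Put $g(\tau,\bullet)=(\tau,\bullet)$. Given $(\tau,\rho)\in U$, search for a witness $(c',s)$ to $\rho\in C_\tau$. Put $g(\tau,\rho)=(\tau,\bullet)$ if $c'=c$, and $g(\tau,\rho)=(\tau,\rho)$ otherwise. Since $c$ is safe, $g$ is a self-reduction. Its range $V$ has finite intersection with $U_\tau$ whenever $\tau$ is uncoloured or has colour $c$.

As $A|_V\eqm A$, there is a finite-one reduction $h$ of $A|_{\rng f}$ to $A|_V$. Then $f'=h\circ f$ is a self-reduction with values in $V$. Apply (I) and \eqref{eq:links} to $f'$. Together with (II) for $f$, they give $\tau\prec D$ of colour $c$ such that $f'(U_\tau)$ is infinite and $\tau$ is $f'$-linked to no coloured prefix of $D$.

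The set
\[
Z=\{f'(\tau,\rho):\rho\in C_\tau\cap W_c\}
\]
is an infinite c.e.\ subset of $V$, and $Z\subseteq A$ because $c$ is safe. Each pair in $Z$ therefore has an entry that is a prefix of $D$. By Lemma~\ref{lem:trace}, $Z$ meets only finitely many rows, so $Z\cap U_{\tau'}$ is infinite for some $\tau'$.

Since $Z\subseteq V$, the string $\tau'$ has a colour different from $c$; in particular $\tau'\ne\tau$. Also $\tau'\prec D$, since otherwise the strings $\rho'$ with $(\tau',\rho')\in Z$ would form an infinite c.e.\ set of prefixes of $D$. Finally, as $Z\cap U_{\tau'}$ is infinite, the equation $f'(\tau,\rho)=(\tau',\rho')$ holds with both $\rho$ and $\rho'$ arbitrarily long. So $\tau$ and $\tau'$ are $f'$-linked, a contradiction.
\end{proof}

\subsection{Choosing the Colouring}

\begin{lemma}\label{lem:case1}
If no $\Pi^0_1$ class is minimal at $D$, then some colouring satisfies \textup{(I)} and \textup{(II)} for all $f$.
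\end{lemma}

\begin{proof}
Take markers from Lemma~\ref{lem:markers} with $I=\om$. Give $\tau$ colour $c$ if $|\tau|=m_{\langle c,j\rangle}$ for some $j$. The quantifier on $j$ is bounded, so this is a colouring. Let $f$ be a self-reduction.

Let $\psi(\tau)$ be the least upper bound on the lengths of the strings $f$-linked to $\tau$. This function is partial $\emptyset'$-computable, and by \eqref{eq:links} it is defined on all prefixes of $D$. Hence $\psi(D\res m_k)<m_{k+1}$ for all large $k$. This gives (I).

Since $P_f$ is not minimal at $D$, there is a $\Pi^0_1$ class $Q\ni D$ with $P_f\setminus Q$ infinite. Choose $c$ with $W_c=\{\rho:[\rho]\cap Q=\emptyset\}$. This colour is safe, and infinitely many prefixes of $D$ have it. Let $\tau$ be one of them.

Given $l$, take distinct $Y_1,\dots,Y_l\in P_f\setminus Q$. For large $n$, the strings $\rho_i=Y_i\res n$ are distinct and lie in $C_\tau$. If $i\ne i'$, then $H^{Y_i}$ contains exactly one of $(\tau,\rho_i)$ and $(\tau,\rho_{i'})$. Since $Y_i\in P_f$, these two pairs have different images under $f$. So $|f(U_\tau)|\ge l$ for every $l$, which gives (II).
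\end{proof}

\begin{lemma}\label{lem:case2}
If some $\Pi^0_1$ class $P$ is minimal at $D$ and $D\not\lT\emptyset'$, then some colouring satisfies \textup{(I)} and \textup{(II)} for all $f$.
\end{lemma}

\begin{proof}
Say that $\tau$ \emph{splits} if both $[\tau0]$ and $[\tau1]$ meet $P$. Give $\tau$ colour $c$ if it splits and, for some $j$, exactly $3\langle c,j\rangle$ of its proper prefixes split. This colouring is decidable in $\emptyset'$. As $D$ is not isolated in $P$, every colour is given to infinitely many prefixes of $D$. Let $f$ be a self-reduction.

For (I), use \eqref{eq:local} to choose $\sigma_0\prec D$ with $P\cap[\sigma_0]\subseteq P_f$. Let $\tau,\tau'$ be coloured prefixes of $D$ with $|\sigma_0|\le|\tau|<|\tau'|$. At least three splitting proper prefixes of $\tau'$ extend or equal $\tau$. So there are $Y_1,Y_2,Y_3\in P_f\cap[\tau]$ that branch off $\tau'$ at three different places. If $\rho,\rho'$ witnessed an $f$-link between $\tau$ and $\tau'$, then each $Y_i$ would extend $\rho$ or $\rho'$. This is impossible, because $\rho$ and $\rho'$ are longer than $\tau'$ and the three strings $Y_i\res|\tau'|$ are distinct.

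For (II), let $c(\sigma)$ be a computably obtained index of the set of extensions of $\sigma$. Let $S$ be the set of all $\sigma$ for which there is a string $\tau$ such that
\[
\tau\text{ is incomparable with }\sigma,\qquad\tau\text{ has colour }c(\sigma),\qquad f(U_\tau)\text{ is finite}.
\]
Since the colouring is $\Delta^0_2$, the set $S$ is $\Sigma^0_2$.

No prefix of $D$ lies in $S$. Indeed, suppose that $\sigma\prec D$ and $\tau$ is as displayed. Then $\tau\not\prec D$, so for all but finitely many extensions $\rho$ of $\sigma$ we have $(\tau,\rho)\in U$ and
\[
\rho\prec D\iff f(\tau,\rho)\in A\cap f(U_\tau).
\]
The set on the right is finite, so $D$ would be recursive.

If $S$ contained every string that is not a prefix of $D$, then $\emptyset'$ could compute $D\res n$ by enumerating $S$ until one string of length $n$ remained. So there is $\sigma\not\prec D$ outside $S$. The colour $c(\sigma)$ is safe. Every $\tau\prec D$ of this colour with $|\tau|\ge|\sigma|$ is incomparable with $\sigma$, and hence has $f(U_\tau)$ infinite.
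\end{proof}

For the remaining sets we change the representative. The proof below is the argument of Miller and Martin \cite{MM} followed by that of Kurtz \cite{Kurtz}. We include it to exhibit the bound on the use.

\begin{lemma}\label{lem:case3}
If $D\lT\emptyset'$, there is $G\lwtt D$ such that $D\oplus G$ lies in no countable $\Pi^0_1$ class.
\end{lemma}

\begin{proof}
Let $(D_s)$ be a computable approximation to $D$, and let $t(n)$ be the least $s\ge n$ with $D_s\res n=D\res n$. The function $t$ is nondecreasing, and $t(n)$ is computable from $D\res n$. No computable function $u$ bounds $t$. Otherwise we could compute $D(x)$ by finding $n>x$ such that $D_s(x)$ is constant for $n\le s\le u(n)$. Hence $t$ exceeds each computable function infinitely often.

Define $G$ by recursion. Given $G\res n$, say that $e\le n$ \emph{asks at $n$} if $W_{e,t(n)}$ contains an extension of $G\res n$ but no prefix of it (counting $G\res n$ itself as a prefix). If some $e$ asks, take the least one, let $\rho$ be the extension enumerated first into $W_e$, and put $G(n)=\rho(n)$. Otherwise put $G(n)=0$. Then $G(n)$ is computed from $D\res n$, so $G\lwtt D$.

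By induction, each $e$ asks only finitely often. For suppose that $e$ asks after all smaller indices have stopped. Then $G$ follows the same string $\rho$ until, at some $n'\le|\rho|$, the set $W_{e,t(n')}$ contains a prefix of $G\res n'$. After this $e$ never asks again.

Suppose that $W_e$ is dense, and let $u(n)$ be the first stage by which every string of length $n$ has an extension in $W_e$. If $W_e$ contained no prefix of $G$, then $e$ would ask at each of the infinitely many $n\ge e$ with $t(n)>u(n)$. So every dense c.e.\ set of strings contains a prefix of $G$.

If $P$ is a countable $\Pi^0_1$ class, then by compactness so is $P'=\{Y:\exists X\ X\oplus Y\in P\}$. The c.e.\ set $\{\rho:[\rho]\cap P'=\emptyset\}$ is dense. Hence $G\notin P'$ and $D\oplus G\notin P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $D\not\lT\emptyset'$, then Lemma~\ref{lem:case1} or Lemma~\ref{lem:case2} applies, and Lemma~\ref{lem:criterion} gives the required $A\eqtt D$. If $D\lT\emptyset'$, take $G$ from Lemma~\ref{lem:case3}. No class is minimal at $D\oplus G$, since such a class would be countable. Lemmas~\ref{lem:case1} and~\ref{lem:criterion}, applied to $D\oplus G$, give the required $A\eqtt D\oplus G\eqwtt D$.
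\end{proof}

\section{An Exceptional Truth-Table Degree}\label{sec:tt}

By the previous section, a set witnessing Theorem~\ref{thm:tt} must lie in a minimal class. We build a minimal class by finite injury, as in \cite{CDJS}, and add requirements that control how quickly clopen sets are seen to agree on it. These are loosely modelled on nonspeedability \cite{SoareSpeed}.

Read a value $\varphi_a(x)$ as a code for a clopen set $C^a_x$. We adopt the convention that, if $\varphi_{a,s}(x)$ converges, then $x<s$ and membership in $C^a_x$ depends only on the first $s$ bits.

\subsection{Branches}

At the start of stage $s$ we have \emph{branches} $X_0,\dots,X_s\in2^\om$, some of which are \emph{alive}. The branch $X_0=1^\om$ is always alive. During the stage some branches may be killed permanently. At its end we take the largest $u$ such that $X_u$ is still alive, and create the live branch
\[
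X_{s+1}=(X_u\res s)\,0\,1^\om.
\]
Thus $X_v(n)=1$ for $n\ge v$, and the last zero of $X_{s+1}$ is at position $s$. Among live branches, those of larger index lie lexicographically further to the left. A \emph{survivor} is a branch that is never killed.

Let $P_s$ be the union of the sets $[X_v\res s]$ over the branches alive at the start of stage $s$. These clopen sets decrease, so $P=\bigcap_sP_s$ is a $\Pi^0_1$ class containing all survivors. Let $D$ be its leftmost member.

Every $Y\in P$ other than $D$ is a survivor. Indeed, if $Y(s)=0$, then $Y\res(s+1)=X_{s+1}\res(s+1)$. This is the leftmost string generating $P_{s+1}$, so it equals $D\res(s+1)$. Hence $Y\ne D$ has only finitely many zeros, and $Y=X_v$ for some $v$. For all $s\ge v$, a live branch extending $Y\res s$ at the start of stage $s$ must be $X_v$ itself. So $X_v$ survives.

\subsection{The Modules}

Arrange in one priority list the requirements $\mathcal M_e$ and $\mathcal N_{a,K,e}$, where $a,e\in\om$ and $K$ is clopen. Each has a \emph{restraint}, initially $0$. A branch $X_v$ is \emph{protected} from a requirement if $v=0$ or $v$ is at most the restraint of some requirement of higher priority.

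At stage $s$, among the first $s$ requirements, the one of highest priority that can act does so, if there is one. It sets its restraint to $s+1$ and \emph{initializes} all requirements of lower priority. This resets their restraints to $0$ and erases their records of earlier actions. Whenever there is a choice below, the least option is taken.

The requirement $\mathcal M_e$ acts at most once between initializations. It can act if some live unprotected branch $X_v$ has a prefix of length at most $s$ in $W_{e,s}$. It then kills all live branches of index greater than $v$.

The requirement $\mathcal N_{a,K,e}$ acts at most twice between initializations. Write $N_x=C^a_x\mathbin\triangle K$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Its first action is to appoint a \emph{witness} $x$. This requires that $\varphi_{a,s}(x)$ converges, that $N_x$ depends only on the first $s$ bits, and that $N_x$ contains a live branch but no protected live branch.
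\item Its second action is possible once the witness $x$ lies in $W_{e,s}$. It then kills all live branches in $N_x$.
\end{enumerate}

No requirement kills a branch protected from it. For action (2), this holds because the protected branches all existed when the witness was appointed, and any change in protection would have caused initialization. By induction on priority, every requirement acts finitely often. If a requirement acts at stage $s$, and neither it nor a requirement of higher priority acts later, then all branches alive at the end of stage $s$ survive. This includes $X_{s+1}$.

\subsection{Verification}

\begin{lemma}\label{lem:minimal}
The set $D$ is nonrecursive, and $P$ is minimal at $D$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal M_e$ acts after its last initialization, at stage $s$ and through the branch $X_v$. Then $X_v\in P$, and the leftmost string generating $P_{s+1}$ extends $X_v\res s$. Hence $X_v\res s\prec D$, and $D$ has a prefix in $W_e$.

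Let $Q\ni D$ be a $\Pi^0_1$ class, and let $W_e$ generate its complement. Then $\mathcal M_e$ does not act after its last initialization. So every survivor outside $Q$ is among the finitely many branches permanently protected from $\mathcal M_e$. Thus $P\setminus Q$ is finite.

If $W_e$ contains the empty string, then $\mathcal M_e$ does act after its last initialization, because $X_s$ is alive and unprotected at the start of every large stage $s$. There are infinitely many such $e$, and their final actions occur at different stages. So there are infinitely many survivors. Hence $P\setminus\{D\}$ is infinite, $\{D\}$ is not a $\Pi^0_1$ class, and $D$ is nonrecursive.
\end{proof}

\begin{lemma}\label{lem:prompt}
Let $\varphi_a$ be total, and let $t(x)$ be the first stage at which $\varphi_a(x)$ converges. Let $K$ be clopen, and suppose that $Z=\{x:C^a_x\cap P=K\cap P\}$ is recursive. Then
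\[
C^a_x\cap P_{t(x)}=K\cap P_{t(x)}
\]
for all but finitely many $x\in Z$.
\end{lemma}

\begin{proof}
Let $W_e=\om\setminus Z$, and consider $\mathcal N_{a,K,e}$ after its last initialization. Suppose that it appoints a witness $x$. If $x\in W_e$, its second action makes $N_x\cap P=\emptyset$, so $x\in Z$. If $x\notin W_e$, a branch in $N_x$ survives, so $x\notin Z$. Both cases are contradictory, so no witness is appointed.

From the last initialization on, the live branches protected from this requirement are survivors, and so lie in $P$. Let $x\in Z$ be large, and put $s=t(x)>x$. Then $N_x$ depends only on the first $s$ bits. It is disjoint from $P$, so it contains no protected live branch. Since no witness is appointed at stage $s$, it contains no live branch at all. Hence $N_x\cap P_s=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tt}]
The set of strings $\sigma$ lying strictly to the left of $D\res|\sigma|$ is c.e.\ and truth-table equivalent to $D$. It therefore suffices to consider a nonrecursive $A\ltt D$. Choose a total $\varphi_a$ with $A=\{x:D\in C_x\}$, where $C_x=C^a_x$, and let $t$ be as in Lemma~\ref{lem:prompt}.

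Write $x\sim y$ if $C_x\cap P=C_y\cap P$. This relation is compatible with $A$. The recursive set
\[
U=\{x:\ C_y\cap P_{t(x)}\ne C_x\cap P_{t(x)}\text{ for all }y<x\}
\]
contains the least element of every $\sim$-class. Searching for an equivalent element of $U$ defines a self-reduction of $A$ with values in $U$. So $U$ is infinite and $A|_U\eqm A$. Every recursive $\sim$-class has finite intersection with $U$: apply Lemma~\ref{lem:prompt} with $K=C_y$, where $y$ is the least element of the class.

Let $B\eqm A$. By Lemma~\ref{lem:range}, there is a self-reduction $f$ of $A$ whose range $V$ satisfies $A|_V\le_1B$. The $\Pi^0_1$ class
\[
\{Y:\forall x\ (Y\in C_x\iff Y\in C_{f(x)})\}
\]
contains $D$. By \eqref{eq:local}, it contains $P\cap[\sigma]$ for some $\sigma\prec D$. Define
\[
x\mathrel Ey\iff C_x\cap P\cap[\sigma]=C_y\cap P\cap[\sigma].
\]
Then $E$ is compatible with $A$, and $x\mathrel Ef(x)$ for all $x$. So every $E$-class meets $V$. Since $P\setminus[\sigma]$ is finite, every $E$-class is a finite union of $\sim$-classes.

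Suppose that an $E$-class $Z$ has finite intersection with $V$. Then $Z=f^{-1}(Z\cap V)$ is recursive. The finitely many $\sim$-classes that partition $Z$ are c.e., and hence recursive. So $Z\cap U$ is finite. Lemma~\ref{lem:spread} gives
\[
A|_U\lfo A|_V\le_1B.
\]
Thus $A|_U$ represents the least finite-one degree in the many-one degree of $A$.
\end{proof}

\section{Conclusion}

Neither the Turing degree nor the weak truth-table degree of a nonrecursive set can guarantee that its many-one degree has a least finite-one degree. The truth-table degree can, but only if it consists of $\Delta^0_2$ sets lying in minimal $\Pi^0_1$ classes. For c.e.\ sets, the existence of a least finite-one degree is as complex as its definition allows.

We have proved the stronger property \eqref{eq:star} only within the c.e.\ degrees. We do not know whether every nonzero Turing degree contains a set $A$ such that only recursive sets are finite-one reducible to all $B\eqm A$.

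\begin{thebibliography}{99}

\bibitem{CDJS}
D.~Cenzer, R.~Downey, C.~Jockusch, and R.~A.~Shore,
\emph{Countable thin $\Pi^0_1$ classes},
Ann.\ Pure Appl.\ Logic \textbf{59} (1993), 79--139.

\bibitem{CinRigid}
P.~Cintioli,
\emph{$m$-rigidity, finite-one, and bounded finite-one degrees inside typical many-one degrees},
arXiv:2603.02600, 2026.

\bibitem{Cin}
P.~Cintioli,
\emph{A computably enumerable many-one degree with no least finite-one degree},
arXiv:2604.10879, 2026.

\bibitem{CinDmax}
P.~Cintioli,
\emph{A strengthened form of D\"egtev's argument and $D$-maximal many-one degrees},
arXiv:2604.15949, 2026.

\bibitem{CinDich}
P.~Cintioli,
\emph{Every nonrecursive many-one degree contains either one or infinitely many finite-one degrees},
arXiv:2609.00419, 2026.

\bibitem{KSW}
G.~Kreisel, J.~Shoenfield, and H.~Wang,
\emph{Number theoretic concepts and recursive well-orderings},
Arch.\ Math.\ Logik Grundlagenforsch.\ \textbf{5} (1960), 42--64.

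\bibitem{Kurtz}
S.~A.~Kurtz,
\emph{Notions of weak genericity},
J.\ Symbolic Logic \textbf{48} (1983), 764--770.

\bibitem{Maslova}
T.~M.~Maslova,
\emph{Bounded $m$-reducibilities} (in Russian),
Veroyatnostnye Metody i Kibernetika, vol.~15, Kazan University, Kazan, 1979, pp.~51--60.

\bibitem{MM}
W.~Miller and D.~A.~Martin,
\emph{The degrees of hyperimmune sets},
Z.\ Math.\ Logik Grundlagen Math.\ \textbf{14} (1968), 159--166.

\bibitem{Post}
E.~L.~Post,
\emph{Recursively enumerable sets of positive integers and their decision problems},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{50} (1944), 284--316.

\bibitem{RSZ}
L.~Richter, F.~Stephan, and X.~Zhang,
\emph{Chains and antichains inside many-one degrees and variants},
arXiv:2607.06218, 2026.

\bibitem{Rogers}
H.~Rogers, Jr.,
\emph{Theory of Recursive Functions and Effective Computability},
McGraw--Hill, New York, 1967.

\bibitem{SoareSpeed}
R.~I.~Soare,
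\emph{Computational complexity, speedable and levelable sets},
J.\ Symbolic Logic \textbf{42} (1977), 545--563.

\bibitem{Soare}
R.~I.~Soare,
\emph{Recursively Enumerable Sets and Degrees},
Springer-Verlag, Berlin, 1987.

\end{thebibliography}
\end{document}
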